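\documentclass{article}
\usepackage{times}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\title{Orbits of Bellman operators and sweeping machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\let\eps\varepsilon
\def\QQ{\mathbb Q}
\def\one{\mathbf 1}

\begin{document}
\maketitle

\begin{abstract}
We prove that the reachability problem for Bellman operators is
undecidable. No algorithm tells whether value iteration in a finite Markov
decision process, started from a given rational vector, arrives at the
vector of optimal values in finitely many steps. This holds for one fixed
process with five nonabsorbing states, both for maximization and for
minimization. The problem was known to be decidable in dimension two and in
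some other special cases.

The proof writes signed linear data as differences of nonnegative
combinations of coordinates and keeps the subtracted common part on a
parabola.

The same representation shows that recognizing an optimal action for a
horizon written in binary is EXPTIME-complete already for four states. We
also discuss some decidable and undecidable variants of the problem.
\end{abstract}

\section*{Introduction}

Take a finite Markov decision process (MDP) with $d$ nonabsorbing states and
two absorbing ones, a target and a sink. Its \emph{Bellman operator} is the
map of the cube $[0,1]^d$ into itself given by
\begin{equation}\label{bellman}
  \Phi(v)_i=\max_e\Big(r_e(i)+\sum_j p_e(i,j)\,v_j\Big).
\end{equation}
Here $e$ ranges over the actions available in the state $i$. The action $e$
leads to the state $j$ with probability $p_e(i,j)$, to the target with
probability $r_e(i)$, and to the sink otherwise. All data are rational. The
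\emph{orbit} of a vector $s$ is the sequence $s,\Phi(s),\Phi^2(s),\dots$

Computing an orbit is known as \emph{value iteration}. It is one of the basic
algorithms of dynamic programming and probabilistic
verification~\cite{Put,CH}. One usually assumes that the MDP has \emph{no end
components}, i.e.\ that no choice of actions keeps the process inside a
nonempty set of nonabsorbing states. Then $\Phi$ has a unique fixed point,
the vector of optimal probabilities of reaching the target, and every orbit
tends to it~\cite{HM}. The fixed point is computable by linear programming.
Some orbits arrive at it and others only approach it. We ask whether an
algorithm can tell these cases apart.

\medskip

\textbf{Bellman operator reachability} (BOR). Given an MDP without end
components and rational vectors $s,t\in[0,1]^d$, is $\Phi^n(s)=t$ for
some~$n$?

\medskip

If each state has one action, then $\Phi$ is affine and the problem is
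decidable by the theorem of R.~Kannan and R.~Lipton~\cite{KL}. For arbitrary
piecewise affine maps reachability is undecidable in the plane~\cite{KCG}.
Bellman operators form a narrow class of piecewise affine maps: they are
monotone, convex and nonexpansive.

The problem BOR was posed by A.~Varonka and K.~Watanabe~\cite{VW}. For the
operator~\eqref{bellman}, and for its version with a minimum, they proved
decidability in each of the following cases:
\begin{itemize}
\item[--] $t$ is not the fixed point;
\item[--] $s$ and $t$ are comparable in the componentwise order;
\item[--] $d=2$.
\end{itemize}
The general case was left open.

Our main result (Theorem~\ref{main}) is that BOR is undecidable in every
dimension $d\geq5$. The operator and the vector $t$ can be fixed, so that
$s$ is the only input. Dimensions 3 and 4 remain open.

We also strengthen a theorem of N.~Balaji et al.~\cite{BKNPS}. They proved
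that recognizing an optimal action for a horizon written in binary is
EXPTIME-complete, using MDPs whose number of states grows with the input. By
Theorem~\ref{exptime}, four states and fixed transition probabilities
suffice.

The proof writes signed data as differences, as in the work of S.~Tarasov and
M.~Vyalyi~\cite{TV} on orbits of linear maps. They transfer hitting problems
for a signed linear map to a model that can only count. Refining a classical
theorem~\cite[Cor.~8.2]{SaSo}, they write a linear recurrent sequence as a
difference of two numbers of walks in a digraph, and they make an automaton
compare these numbers. When the model can also choose which matrix to apply
at each step, they obtain undecidability. In our setting probabilities of
walks replace numbers of walks, and the maximum in~\eqref{bellman} does both
the comparing and the choosing.

Several other ingredients are known as well. A signed matrix is made
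stochastic by adding a large constant in~\cite{Tur}; see also~\cite{AAOW}.
Differences of optimal values of an MDP carry linear recurrences
in~\cite{PB}, and a common offset simulates subtraction in monotone programs
in~\cite{BKNPS}. Stacks are coded by digits of real numbers
in~\cite{Moore,KCG}. Selecting a nearest point by a maximum of linear forms
is the usual lifting to a paraboloid~\cite{ES}.

These tools make the \emph{differences} of coordinates follow a computation.
This is not enough for BOR. The common part of the coordinates accumulates a
record of all choices made so far, and it must also take a prescribed value
when the orbit hits a point. The new step is a simulation in which the common
part always equals minus the square of a register. To maintain this identity
we use machines that exchange their two stacks only when the stack being read
is empty.

The paper is organized as follows. Section~\ref{alg} describes the
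representation of signed data by differences. In Section~\ref{orbits} we
state the problems and relate them to orbits of max-linear maps. Sweeping
machines and the main theorem appear in Section~\ref{sweep}.
Section~\ref{four} contains the simpler reduction, which ignores the common
part and gives EXPTIME-hardness. The main reduction is given in
Section~\ref{five}. Section~\ref{variants} deals with related decidable and
undecidable problems.

\section{Algebraic properties of max-linear maps}\label{alg}

We write $\one$ for the all-ones vector and $\bar x$ for the arithmetic mean
of the coordinates of $x$. For a vector, a linear form or a matrix,
$\|\cdot\|$ is the sum of the absolute values of all its entries. Thus
$\|My\|\leq\|M\|\,\|y\|_\infty$. Maxima of vectors are taken componentwise.

Let $(P_e)_{e\in E}$ be a finite family of rational stochastic matrices of
order $d$ (the entries are nonnegative and each row sums to 1). We call
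$$
F(x)=\max_{e\in E}P_ex
$$
a \emph{max-linear map} of dimension $d$. Two properties are immediate.

1. $F(\lambda x)=\lambda F(x)$ for $\lambda\geq0$.

2. $F(x+\lambda\one)=F(x)+\lambda\one$ for all $\lambda$.

Now let $d=m+1$ and fix a rational $D>0$. For $\mu\in\QQ$ and $y\in\QQ^m$ put
$$
X(\mu,y)=\big(\mu-D(y_1+\dots+y_m),\ \mu+Dy_1,\ \dots,\ \mu+Dy_m\big).
$$
The coordinates of this vector are numbered from $0$ to $m$. The map $X$ is a
linear bijection: if $x=X(\mu,y)$, then
\begin{equation}\label{decode}
  \mu=\bar x,\qquad y_j=(x_j-\bar x)/D.
\end{equation}
So $y_j$ is a difference of two nonnegative combinations of the coordinates
of $x$. We call $y$ the \emph{signal} and $\mu$ the \emph{common part}.

The next lemma lets a max-linear map apply arbitrary signed matrices to the
signal. The matrix to be applied is selected by a linear \emph{score}.

\begin{lemma}\label{difference}
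Let $\kappa>0$ be rational. For each $e\in E$ let $M_e$ be a rational matrix
of order $m$ and let $\ell_e$ be a rational linear form on $\QQ^m$ such that
\begin{equation}\label{positive}
  d\,\big(\|\ell_e\|+D\|M_e\|\big)<\kappa D.
\end{equation}
Then the matrices $P_e$ defined by
\begin{equation}\label{Pdef}
  \kappa P_eX(\mu,y)=X\big(\kappa\mu+\ell_e(y),\,M_ey\big)
\end{equation}
are stochastic. Suppose further that $e$ and $y$ satisfy
\begin{equation}\label{margin}
  \ell_e(y)-\ell_{e'}(y)>D\,\|M_ey-M_{e'}y\|\qquad\text{for all }e'\ne e.
\end{equation}
Then for every $\mu$ and every $e'\ne e$ the vector $P_eX(\mu,y)$ is strictly
greater than $P_{e'}X(\mu,y)$ in each coordinate. In particular,
$F(X(\mu,y))=P_eX(\mu,y)$.
\end{lemma}

\begin{proof}
A coordinate of the right-hand side of~\eqref{Pdef} has the form
$\kappa\mu+\sum_{j=1}^m\varphi_jy_j$, where
$\|\varphi\|\leq\|\ell_e\|+D\|M_e\|$. Put $\varphi_0=0$ and
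substitute~\eqref{decode}. The coefficient of $x_k$ is
$$
\frac\kappa d+\frac1D\Big(\varphi_k-\frac1d\sum_{j=0}^m\varphi_j\Big).
$$
These $d$ numbers sum to $\kappa$. Each of them is at least
$\kappa/d-\|\varphi\|/D$, which is positive by~\eqref{positive}. So $P_e$ is
stochastic.

By~\eqref{Pdef} we have
$$
\kappa(P_e-P_{e'})X(\mu,y)=X\big(\ell_e(y)-\ell_{e'}(y),\,M_ey-M_{e'}y\big).
$$
Every coordinate of a vector $X(\nu,w)$ is at least $\nu-D\|w\|$. Hence
\eqref{margin} makes all coordinates of this difference positive.
\end{proof}

\section{Orbits of Bellman operators and max-linear maps}\label{orbits}

We denote by $\Phi_{\min}$ the operator~\eqref{bellman} with a minimum in
place of the maximum. The corresponding version of BOR is called min-BOR. In
both problems the \emph{dimension} is the number $d$ of nonabsorbing states.
We will prove hardness through the following homogeneous problem.

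\medskip

\textbf{Zero hitting problem} (ZHP).

{\sc INPUT:} a max-linear map $F$ of dimension $d$; a vector $x\in\QQ^d$.

{\sc OUTPUT:} `yes' if $F^n(x)=0$ for some $n\geq0$, and `no' otherwise.

\medskip

\begin{prop}\label{toBOR}
The \textup{ZHP} in dimension $d$ is $m$-reducible to \textup{BOR} and to
\textup{min-BOR} in dimension $d$, with $t=\frac12\one$. The MDP depends on
$F$ only.
\end{prop}

\begin{proof}
Let the action $e$ lead from $i$ to $j$ with probability $P_e(i,j)/2$, and to
the target and the sink with probability $1/4$ each. This MDP has no end
components. Multiplying $x$ by a positive number does not change the answer
in the ZHP, so we assume $\|x\|_\infty\leq1/2$. Properties 1 and 2 give
$$
\Phi^n(t+x)=t+2^{-n}F^n(x),\qquad \Phi_{\min}^n(t-x)=t-2^{-n}F^n(x).
$$
So we take $s=t+x$ for BOR and $s=t-x$ for min-BOR.
\end{proof}

Value iteration is also used for MDPs with rewards. Such an MDP is given by
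stochastic matrices $P_e$, rational reward vectors $r_e$ and a rational
discount factor $\gamma\in(0,1]$. Its optimal $n$-step values are
\begin{equation}\label{VI}
  V_0=0,\qquad V_{n+1}=\max_e\,(r_e+\gamma P_eV_n).
\end{equation}
An action is \emph{optimal in the state $i$ for the horizon $n+1$} if it
attains the maximum in the $i$th coordinate of~\eqref{VI}.

\medskip

\textbf{Optimal action problem} (OAP).

{\sc INPUT:} an MDP with rewards; a state $i$; an action $e$; a horizon
$H\geq1$ written in binary.

{\sc OUTPUT:} `yes' if $e$ is optimal in $i$ for the horizon $H$, and `no'
otherwise.

\medskip

An initial vector can be moved into the rewards.

\begin{prop}\label{rewards}
Let $x\in\QQ^d$ and $r_e=\gamma P_ex-x$ for all $e$. Then for all $n\geq0$
$$
V_n=\gamma^nF^n(x)-x,\qquad r_e+\gamma P_eV_n=\gamma^{n+1}P_eF^n(x)-x.
$$
\end{prop}

\begin{proof}
The first equality holds for $n=0$. It implies the second one for the same
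$n$, because $r_e+\gamma P_eV_n=\gamma P_e(V_n+x)-x$. Taking the maximum over
$e$ gives the first equality for $n+1$.
\end{proof}

\section{BOR and sweeping machines}\label{sweep}

\begin{theorem}\label{main}
There is an MDP with five nonabsorbing states and no end components, whose
Bellman operator has the fixed point $t=\frac12\one$, such that the set
$$
\{s\in[0,1]^5\cap\QQ^5:\ \Phi^n(s)=t\text{ for some }n\}
$$
is $m$-complete among recursively enumerable sets. The same is true for
$\Phi_{\min}$. Consequently, \textup{BOR} and \textup{min-BOR} are
undecidable in every dimension $d\geq5$.
\end{theorem}

The theorem is proved in Section~\ref{five}. Here we describe the machines
to be simulated and code their configurations by numbers.

A \emph{sweeping machine} has an alphabet $\Sigma=\{1,\dots,k\}$, a set of
states $Q=\{1,\dots,|Q|\}$ and a transition function
$$
\delta\colon Q\times(\Sigma\cup\{0\})\to Q\times(\Sigma\cup\{0\}).
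$$
A configuration is a triple $(q,U,V)$ with $q\in Q$ and $U,V\in\Sigma^*$. Let
$\sigma$ be the first letter of $U$, and let $\sigma=0$ if $U$ is the empty
word $\eps$. The pair $(q,\sigma)$ is the \emph{current instruction}. If
$\delta(q,\sigma)=(q',\tau)$, the machine makes the step
$$
\begin{aligned}
  (q,\sigma U',V)&\to(q',U',\tau V)&&\text{if }\sigma\ne0
  \quad\text{(a \emph{reading})},\\
  (q,\eps,V)&\to(q',\tau V,\eps)&&\text{if }\sigma=0
  \quad\text{(a \emph{turn})}.
\end{aligned}
$$
For $\tau=0$ the expression $\tau V$ means $V$. A \emph{sweep} is a maximal
sequence of readings together with the turn that follows it.

There is a final state $f$ with $\delta(f,\sigma)=(f,0)$ for all $\sigma$.
The machine \emph{accepts} if it enters $f$. In this case it erases both
words and then repeats the instruction $z=(f,0)$ forever. Otherwise it never
executes $z$.

The following simulation is routine.

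\begin{lemma}\label{turing}
For every deterministic one-tape Turing machine there are a sweeping machine
and a polynomial time map from inputs to its configurations with the
following properties. If an input of length $n$ is accepted in $T$ steps,
then the sweeping machine is in the configuration $(f,\eps,\eps)$ after
$(2T+2)(n+T+2)$ steps. If the input is not accepted, then the sweeping
machine never enters $f$, and it makes infinitely many readings and
infinitely many turns.
\end{lemma}

\begin{proof}
We assume that the head moves at every step. Write the input and the visited
part of the tape as a nonempty word in which the scanned letter is marked
with the state of the Turing machine. Initially this word is $U$, and $V$ is
empty. A sweep copies the word from $U$ to $V$ letter by letter and thereby
reverses it. The state of the sweeping machine remembers in which direction
the tape is being read; each turn changes this direction.

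There are two exceptions to plain copying. Suppose the marked letter is read
and the head is to move in the direction of the sweep. Then the machine
writes the new tape symbol and puts the new mark on the next letter it
copies. If there is no next letter, the turn writes a marked blank. Secondly,
if the mark is the accepting state, the machine enters $f$.

Until the Turing machine halts, any two consecutive sweeps perform at least
one of its steps. If it accepts in $T$ steps, the word has at most $n+T+1$
letters, and two more sweeps suffice to find the accepting mark and erase the
word. If it does not accept, every sweep starts with a nonempty word.
\end{proof}

Put
$$
K=k+1,\qquad R=K(|Q|+1),\qquad B=200R^5.
$$
We identify an instruction $(q,\sigma)$ with the integer $e=Kq+\sigma$. Then
$K\leq e\leq R-1$. The set of all instructions is denoted by $E$. Words are
coded in base $B$:
$$
[\sigma_1\sigma_2\dots\sigma_l]=\sigma_1+\frac{\sigma_2}B+\dots+
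\frac{\sigma_l}{B^{l-1}},\qquad[\eps]=0.
$$
The \emph{registers} of a configuration $(q,U,V)$ are
$$
a=Kq+[U],\qquad b=[V].
$$

Let $w_0(b)=b$ and $w_\tau(b)=\tau+b/B$ for $\tau\in\Sigma$, so that
$[\tau V]=w_\tau([V])$. To an instruction $e$ with $\delta(e)=(q',\tau)$ we
assign two affine functions:
\begin{equation}\label{gh}
\begin{aligned}
  g_e(b)&=Kq',           &h_e(b)&=w_\tau(b) &&\text{if $e$ is a reading},\\
  g_e(b)&=Kq'+w_\tau(b),\quad &h_e(b)&=0     &&\text{if $e$ is a turn}.
\end{aligned}
\end{equation}
Their constant terms lie in $[0,R-1]$ and their slopes lie in $[0,1]$.

\begin{prop}\label{code}
Let a configuration have the registers $a,b$ and the current instruction $e$.
\begin{itemize}
\item[\textup{(i)}] We have $0<a\leq R$, $\,0\leq b\leq R$ and
  $e\leq a\leq e+1/4$. If $e$ is a turn, then $a=e$.
\item[\textup{(ii)}] The registers of the next configuration are
  $$
  a'=B(a-e)+g_e(b),\qquad b'=h_e(b).
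  $$
\end{itemize}
\end{prop}

\begin{proof}
All letters of a word after the first one contribute at most
$k/(B-1)\leq1/4$ to its code. This gives (i). For a reading with
$U=\sigma U'$ we have $B(a-e)=[U']$, and for a turn we have $B(a-e)=0$. Now
(ii) follows from~\eqref{gh}.
\end{proof}

\section{Polynomial reduction to the optimal action problem}\label{four}

By Proposition~\ref{code}, the current instruction is the integer nearest to
$a$. So it maximizes $2ea-e^2=a^2-(a-e)^2$, which is an affine function of
$a$ for each $e$. We use a multiple of this function as the score.

\begin{lemma}\label{sim4}
For every sweeping machine there is a max-linear map $F$ of dimension $4$
whose matrices are indexed by the instructions, with the following property.
From a configuration one can compute in polynomial time a vector $x$ such
that, for all $n\geq0$ and all $i$, the unique $e$ maximizing
$(P_eF^n(x))_i$ is the instruction executed at step $n+1$.
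\end{lemma}

\begin{proof}
We apply Lemma~\ref{difference} with $m=3$ and $D=1$. The signal of a
configuration is $y=(1,a,b)$. Define $M_e$ and $\ell_e$ by the following
identities in $a,b$:
$$
M_ey=\big(1,\ B(a-e)+g_e(b),\ h_e(b)\big),\qquad
\ell_e(y)=10BR^2\,(2ea-e^2).
$$
Take an integer $\kappa$ large enough for~\eqref{positive} to hold. Note that
$\|M_e\|\leq1+(BR+R)+R\leq2BR$.

Let $e$ be the current instruction and let $e'\ne e$. Then $|a-e|\leq1/4$ and
$|a-e'|\geq3/4$. Hence
$$
\ell_e(y)-\ell_{e'}(y)=10BR^2\big((a-e')^2-(a-e)^2\big)\geq5BR^2.
$$
On the other hand, $\|y\|_\infty\leq R$ gives
$\|M_ey-M_{e'}y\|\leq4BR^2$. So \eqref{margin} holds. By
Proposition~\ref{code}, $M_ey$ is the signal of the next configuration.

Let $y^{(n)}$ be the signal after $n$ steps and let $x=X(0,y^{(0)})$. By
induction, $F^n(x)=\kappa^{-n}X(\mu_n,y^{(n)})$ for some numbers $\mu_n$. The
claim now follows from Lemma~\ref{difference}.
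\end{proof}

\begin{theorem}\label{exptime}
For every rational $\gamma\in(0,1]$ the \textup{OAP} is
\textup{EXPTIME}-complete for MDPs with four states and discount factor
$\gamma$. The transition probabilities can be fixed, and the rewards can be
required to be nonnegative.
\end{theorem}

\begin{proof}
The recurrence~\eqref{VI} can be computed exactly for $H$ steps in
exponential time. For hardness, take a Turing machine that recognizes an
EXPTIME-complete language in time $T=2^{n^{c}}$. Apply Lemmas~\ref{turing}
and~\ref{sim4} to it. Given an input, compute $x$, choose the rewards as in
Proposition~\ref{rewards} and put $H=(2T+2)(n+T+2)+1$. This takes polynomial
time.

In each state, the only optimal action for the horizon $H$ is the instruction
executed at step $H$. This instruction is $z$ iff the input is accepted.
Finally, adding one constant to all rewards makes them nonnegative and does
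not change the optimal actions.
\end{proof}

\begin{cor}
For MDPs with rewards and four states it is undecidable whether some action
is optimal in a given state for all sufficiently large horizons.
\end{cor}

\begin{proof}
Apply the same construction to a universal Turing machine. By
Lemma~\ref{turing}, the sequence of executed instructions is eventually
constant iff the input is accepted.
\end{proof}

\section{Reduction to the zero hitting problem}\label{five}

In the previous section the common part obeyed the recurrence
$\mu_{n+1}=\kappa\mu_n+\ell_e(y^{(n)})$, where $e$ is the current
instruction. So it depended on the whole history of the computation. An
accepting instruction can erase the signal, but the orbit hits zero only if
the common part vanishes at the same moment.

We now choose the scores so that the common part is always equal to $-a^2$.
A reading multiplies $a$ by $B$ and adds a constant. So the new value of
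$a^2$ is $B^2a^2$ plus an affine function of $a$, which suits
Lemma~\ref{difference} with $\kappa=B^2$. A turn needs the square of the
other register, and we include $b^2$ in the signal for this purpose. The old
value of $a^2$ can be cancelled at a turn because $a$ is then known exactly.

\begin{theorem}\label{sim5}
For every sweeping machine and every $\eta\in\{0,1\}$ there is a max-linear
map $F$ of dimension $5$ with the following property. From a configuration
one can compute a vector $x$ such that
\begin{itemize}
\item[\textup{(i)}] if the machine does not accept from this configuration,
  then the mean of the coordinates of $F^n(x)$ is negative for all $n$;
\item[\textup{(ii)}] if it accepts, then $F^n(x)=\eta B^{-2n}\one$ for
  some $n$.
\end{itemize}
\end{theorem}

The case $\eta=0$ gives Theorem~\ref{main}. The case $\eta=1$ is used in
Section~\ref{variants}.

We apply Lemma~\ref{difference} with
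$$
m=4,\qquad D=20R^2,\qquad\kappa=B^2.
$$
The signal of a configuration is now $y=(1,a,b,b^2)$. A linear combination of
the monomials $1,a,b,b^2$ is identified with the linear form in $y$ that has
the same coefficients. For $e\ne z$ put
\begin{align*}
  M_ey&=\big(1,\ B(a-e)+g_e(b),\ h_e(b),\ h_e(b)^2\big),\\
  N_e(a,b)&=B^2(a-e)^2+2Bg_e(0)(a-e)+g_e(b)^2.
\end{align*}
For the instruction $z$ put
$$
M_z=0,\qquad N_z(a,b)=B^2(a-z)^2-\eta.
$$
In all cases the score is
\begin{equation}\label{score}
  \ell_e(y)=B^2a^2-N_e(a,b).
\end{equation}
The term $a^2$ cancels in~\eqref{score}, and there is no term $ab$. So
$\ell_e$ is a linear form in~$y$.

We need three facts about these data.

\begin{lemma}\label{stoch}
For all $e\in E$ we have $\|M_e\|\leq2BR$, and condition~\eqref{positive}
holds.
\end{lemma}

\begin{lemma}\label{parabola}
Let $e$ be the current instruction of a configuration with the registers
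$a,b$. If $e\ne z$, then $N_e(a,b)=(a')^2$, where $a'$ is the first register
of the next configuration. If $e=z$, then $N_e(a,b)=-\eta$.
\end{lemma}

\begin{lemma}\label{select}
The current instruction and the signal of any configuration
satisfy~\eqref{margin}.
\end{lemma}

\subsection{Proof of Lemma~\ref{stoch}}

Recall that $e$, $g_e(0)$ and $h_e(0)$ lie in $[0,R-1]$ and that the slopes
of $g_e$ and $h_e$ lie in $[0,1]$. For $e\ne z$, summing over the four rows
gives
$$
\|M_e\|\leq1+(BR+R)+R+R^2=BR+(R+1)^2\leq2BR.
$$
Next, $\ell_e=B^2(2ea-e^2)-2Bg_e(0)(a-e)-g_e(b)^2$, and so
$$
\|\ell_e\|\leq B^2R^2+2BR^2+R^2\leq2B^2R^2.
$$
Both bounds also hold for $z$, since $M_z=0$ and
$\ell_z=B^2(2za-z^2)+\eta$. As $D=20R^2$ and $B>20R$, we obtain
$$
5\big(\|\ell_e\|+D\|M_e\|\big)\leq10B^2R^2+10DBR
<\tfrac12B^2D+\tfrac12B^2D=\kappa D.
$$

\subsection{Proof of Lemma~\ref{parabola}}

We use Proposition~\ref{code}. If $e$ is a reading, then $g_e$ is constant.
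Hence $N_e(a,b)=(B(a-e)+g_e(b))^2=(a')^2$.

If $e$ is a turn, then $a=e$. For $e\ne z$ this gives
$N_e(a,b)=g_e(b)^2=(a')^2$. For $e=z$ it gives $N_e(a,b)=-\eta$.

\subsection{Proof of Lemma~\ref{select}}

Let $e$ be the current instruction and let $e'\ne e$. Put $u=B|a-e'|$. By
Proposition~\ref{code}, $u\geq3B/4$. Whether or not $e'=z$, we have
$$
N_{e'}(a,b)\geq u(u-2R)-1\geq\tfrac9{16}B^2-\tfrac32BR-1\geq\tfrac12B^2.
$$
By Lemma~\ref{parabola}, $N_e(a,b)\leq R^2$. Therefore
$$
\ell_e(y)-\ell_{e'}(y)=N_{e'}(a,b)-N_e(a,b)\geq\tfrac12B^2-R^2>\tfrac25B^2.
$$
On the other hand, $\|y\|_\infty\leq R^2$. Lemma~\ref{stoch} and the choice
$B=200R^5$ give
$$
D\,\|M_ey-M_{e'}y\|\leq20R^2\cdot4BR\cdot R^2=80BR^5=\tfrac25B^2.
$$

\subsection{Proofs of Theorems~\ref{sim5} and~\ref{main}}

\begin{proof}[Proof of Theorem~\textup{\ref{sim5}}]
By Lemmas~\ref{difference} and~\ref{stoch}, formula~\eqref{Pdef} defines
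stochastic matrices of order $5$. Let $F$ be their max-linear map. To a
configuration $C$ with the registers $a,b$ assign the vector
$$
x(C)=X\big({-a^2},\,(1,a,b,b^2)\big).
$$
Its mean is $-a^2<0$.

Let $e$ be the current instruction of $C$. Lemmas~\ref{difference}
and~\ref{select}, together with~\eqref{score}, give
$$
B^2F(x(C))=X\big({-B^2a^2}+\ell_e(y),\,M_ey\big)=X\big({-N_e(a,b)},\,M_ey\big).
$$
If $e\ne z$, then by Lemma~\ref{parabola} and Proposition~\ref{code} the
right-hand side is $x(C')$, where $C'$ is the next configuration. If $e=z$,
it is $X(\eta,0)=\eta\one$.

Let $C_0,C_1,\dots$ be the computation and let $x=x(C_0)$. By induction,
$F^n(x)=B^{-2n}x(C_n)$ as long as $z$ is not among the first $n$ executed
instructions. This proves (i). If $z$ is first executed at step $n$, then
$F^n(x)=\eta B^{-2n}\one$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main}}]
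Take a Turing machine that accepts an $m$-complete recursively enumerable
set. Apply Lemma~\ref{turing} and then Theorem~\ref{sim5} with $\eta=0$. We
obtain one max-linear map $F$ of dimension $5$ and a computable map from
inputs to vectors $x$. The orbit of $x$ contains $0$ iff the input is
accepted. Proposition~\ref{toBOR} turns this into a reduction to the set in
the theorem, and to its analogue for $\Phi_{\min}$. Both sets are clearly
recursively enumerable.

To increase the dimension, add states that lead to the target and to the sink
with probability $1/2$ each, and give them the value $1/2$ in $s$ and $t$.
\end{proof}

\section{Decidable and undecidable variants of the reachability
problem}\label{variants}

We begin with a decidable case. Let $t^*$ be the fixed point of $\Phi$. An
action is \emph{tight} in a state if it attains the maximum
in~\eqref{bellman} for $v=t^*$. In the MDP of Theorem~\ref{main} all actions
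are tight. The following simple observation, in the spirit of~\cite{VW},
shows that such ties are necessary.

\begin{prop}
\textup{BOR} is decidable for MDPs in which every state has exactly one tight
action.
\end{prop}

\begin{proof}
By~\cite{VW} we may assume that $t=t^*$. Let $\Delta>0$ be the least amount
by which a nontight action misses the maximum at $t^*$ (put $\Delta=1$ if
there is no such action). If $\|v-t^*\|_\infty<\Delta/2$, then the tight
actions attain the maximum at $v$ as well. So on this ball
$\Phi(v)-t^*=A(v-t^*)$, where $A$ is the substochastic matrix of the tight
actions, and the ball is invariant.

The orbit tends to $t^*$, so we can compute its first point $v$ in the ball.
The orbit hits $t^*$ iff $A^n(v-t^*)=0$ for some $n$, that is, iff
$A^d(v-t^*)=0$.
\end{proof}

A bound on the number of actions does not help.

\begin{theorem}
\textup{BOR} and \textup{min-BOR} are undecidable for a fixed MDP with two
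actions in each state.
\end{theorem}

\begin{proof}
Let $P_1,\dots,P_r$, where $r\geq2$, be the matrices of the map $F$ from the
proof of Theorem~\ref{main}. We compute their maximum in $r$ stages. Stage
$0$ holds a vector $x^0\in\QQ^5$. Stage $j$, for $1\leq j<r$, holds two
vectors $x^j,w^j\in\QQ^5$. Let $G$ be the map that performs the following
assignments simultaneously:
$$
\begin{aligned}
  &x^1\gets x^0,&&w^1\gets P_1x^0,\\
  &x^{j}\gets x^{j-1},&&w^{j}\gets\max(w^{j-1},P_{j}x^{j-1})
    \qquad(2\leq j<r),\\
  &x^0\gets\max(w^{r-1},P_rx^{r-1}).
\end{aligned}
$$
It is a max-linear map given by two stochastic matrices.

Start with $x^0=x$ and zeros elsewhere. After $nr+j$ steps, where
$0\leq j<r$, all stages except the $j$th hold zeros, and $x^j=F^n(x)$. So
this orbit of $G$ hits zero iff the orbit of $x$ under $F$ does. It remains
to apply Proposition~\ref{toBOR}.
\end{proof}

For discounted MDPs the initial vector can be the standard one.

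\begin{theorem}\label{discounted}
Fix a rational $\gamma\in(0,1)$. For MDPs with rewards and five states it is
undecidable whether the sequence~\eqref{VI}, which starts from zero, reaches
its limit in finitely many steps. The transition probabilities can be fixed.
\end{theorem}

\begin{proof}
Take $F$ and $x$ from the proof of Theorem~\ref{main} and the rewards from
Proposition~\ref{rewards}. Then $V_n=\gamma^nF^n(x)-x$. Since
$\|F^n(x)\|_\infty\leq\|x\|_\infty$, the limit is $-x$. It is reached iff
$F^n(x)=0$ for some $n$.
\end{proof}

\begin{remark}
Rewards of both signs are needed in Theorem~\ref{discounted}. Nonnegative
rewards can be scaled into $[0,1-\gamma]$. Then \eqref{VI} is an orbit of an
operator~\eqref{bellman} that starts below the fixed point, and this case is
decidable by~\cite{VW}.
\end{remark}

Finally, we replace the target point by a half-space. For an MDP with a
distinguished state $\top$, not necessarily absorbing, let $W_n(i)$ be the
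maximal probability of being in $\top$ exactly $n$ steps after starting
in~$i$. Thus $W_0$ is the indicator of $\top$, and $W_{n+1}=\max_eP_eW_n$,
where $P_e$ are the transition matrices of the MDP.

\medskip

\textbf{Step threshold problem.}

{\sc INPUT:} an MDP; two of its states $\iota$ and $\top$.

{\sc OUTPUT:} `yes' if $W_n(\iota)\geq1/2$ for some $n$, and `no' otherwise.

\medskip

For Markov chains, questions of this type are tied to the Skolem problem and
to the nonnegativity problem for linear recurrent sequences~\cite{AAOW}. A
choice of actions makes them undecidable.

\begin{theorem}
The step threshold problem is undecidable for MDPs with eight states. The
same holds with a strict inequality.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{sim5} with $\eta=1$ to the sweeping machine used in the
proof of Theorem~\ref{main}. Let $P_e$ be the matrices of the resulting map
$F$, and scale $x$ so that $\|x\|_\infty\leq1/4$.

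The states of the MDP are $0,\dots,4$, $\top$, $\bot$ and $\iota$. From
$\iota$ the process moves to a uniformly chosen state among $0,\dots,4$. From
each of $\top$ and $\bot$ it moves to $\top$ or $\bot$ with equal
probabilities. In a state $i\in\{0,\dots,4\}$ the action $e$ leads to
$j\in\{0,\dots,4\}$ with probability $P_e(i,j)/4$, to $\top$ with probability
$1/2+x_i$, and to $\bot$ with probability $1/4-x_i$.

We have $W_1(i)=1/2+x_i$, and $W_n(\top)=W_n(\bot)=1/2$ for $n\geq1$. By
induction, $W_{n+1}(i)=1/2+4^{-n}F^n(x)_i$ for $n\geq0$. Hence
$W_0(\iota)=W_1(\iota)=0$ and
$$
W_{n+2}(\iota)=\tfrac12+4^{-n}\,\overline{F^n(x)}.
$$
If the machine does not accept, all these numbers are less than $1/2$. If it
accepts, one of them is greater than $1/2$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{sim5} uses one coordinate for each of the five
functions $1,a,a^2,b,b^2$. We do not know whether BOR is decidable in
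dimensions 3 and~4.
\end{remark}

\end{document}
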